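# Classification of Maximal Degeneracy Points of GKZ Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the GKZ solutions and the period integrals which extend holomorphically across an arbitrary boundary point of a resolved secondary variety. We show that maximal degeneracy points exist for every configuration containing the origin, and that the uniqueness conjecture of Hosono, Lian and Yau is false. For toric Fano manifolds we list all strict maximal degeneracy points, including those on the discriminant. This decides exactly when the strict form of the conjecture holds.

## 1. Introduction

The period integrals of hypersurfaces in an algebraic torus satisfy a resonant Gel'fand-Kapranov-Zelevinsky (GKZ) system [1][11]. In mirror symmetry they are expanded around a maximal degeneracy point, that is, a boundary point of the parameter space across which exactly one period extends.

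Hosono, Lian and Yau [13, Theorem 5.2] proved that such points exist when the system comes from a smooth projective toric variety $\mathbf P_\Sigma$ with $c_1$ nef. Their points are the torus fixed points over the Kähler cone. At these points the holomorphic period does not vanish, and it is the only holomorphic solution of the system. We call a point with these properties *strict*. They conjectured that there are no other maximal degeneracy points [13, Conjecture 6.5].

Their argument was extended to fractional exponents in [20]. Huang-Lian-Yau-Zhu [15] and Lee-Zhang [21] computed the solutions at every point of the affine space of coefficients. Lee and Zhang deduced, with no smoothness assumption, that the constant polynomial is a point of rank one when the origin is interior to the Newton polytope. Series solutions at a torus fixed point are studied in [4][24][25][27]. For star triangulations of reflexive polytopes, Lee [19] has identified the periods among them. These results concern either the affine space or the neighbourhood of a fixed point.

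Here we treat the whole boundary of any smooth toric compactification dominating the secondary variety. We first remove all hypotheses from the existence theorem (Theorem 4.2). When the origin is interior, we then compute the holomorphic solutions and the holomorphic periods at *every* boundary point (Theorem 5.2). Away from the discriminant the answer is a finite combinatorial formula (Theorem 6.1).

Finally we settle the conjecture (Theorem 7.1). It fails whenever $\mathbf P_\Sigma$ is not Fano. When $\mathbf P_\Sigma$ is Fano, the strict points other than those of [13] correspond exactly to blow-downs with centres of codimension two and, in dimension at least three, to conic bundle structures. For points of the discriminant not covered by this list, Theorem 5.2 gives a criterion but not an enumeration.

### 1.1. Conventions and Notations

- $N,M$: dual lattices of rank $n\ge1$; $\bar N=\mathbf Z\times N$, $\bar M=\mathbf Z\times M$
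- $\mathcal A=\{v_0,\dots,v_p\}$: distinct points $v_i=1\times\mu_i$ spanning $\bar N_{\mathbf R}$, with $\mu_0=0$ and $r=p-n\geq1$
- $e_0,\dots,e_p$: the basis of $\mathbf Z^{\mathcal A}$; $\mathcal Am=\sum m_iv_i$
- $L$: the lattice of relations on $\mathcal A$
- $\Delta$, $C$: the convex hull of $\mathcal A$ and the cone over it
- $\Lambda$, $\Lambda^\circ$: the lattice points of $C$ and of its interior
- $F$: any regular fan refining the secondary fan; $\mathbf P_F$: its toric variety
- $O_\sigma$: the orbit of $\sigma\in F$; $p_\tau$: the fixed point of a maximal cone $\tau\in F$

The Gröbner fan refines the secondary fan, so the compactifications of [13] are among the $\mathbf P_F$. A polytope in $\Delta$ is *interior* if it is not contained in $\partial\Delta$. Homology has complex coefficients.

We assume that $\mathcal A$ generates $\bar N$. Passing to the sublattice it generates changes neither the system nor the span of the periods, since a finite covering is onto in homology. We identify $u\in\bar M$ with $(u(v_i))\in\mathbf Z^{\mathcal A}$, so that $L^*=\mathbf Z^{\mathcal A}/\bar M$.

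*Except in section 4, we assume that $v_0$ is in the interior of $\Delta$.*

## 2. GKZ $\mathcal A$-hypergeometric systems

Write $\partial_i=\partial/\partial a_i$. The GKZ system with exponent $-v_0$ is
$$(\partial^{l^+}-\partial^{l^-})\Pi=0\quad(l\in L),\qquad \Big(\sum_i u(v_i)a_i\partial_i+u(v_0)\Big)\Pi=0\quad(u\in\bar M).$$
It is regular holonomic [14].

Let $J$ be one of $\Lambda^\circ$, $\Lambda-0$, $\Lambda$. Following Borisov and Horja [3][4], a *$J$-solution* is a family of functions $(\Phi_c)_{c\in J}$ with
$$\partial_i\Phi_c=\Phi_{c+v_i},\qquad u(c)\Phi_c+\sum_iu(v_i)a_i\Phi_{c+v_i}=0\quad(u\in\bar M).\tag{2.1}$$

**Lemma 2.1.** *The system (2.1) for $J=\Lambda^\circ$ defines the same $\mathcal D$-module as the GKZ system. On solutions the correspondence is $\Pi=\Phi_{v_0}$.*

Proof: We use the Euler-Koszul method of [22]. Let $G$ be an $\bar N$-graded $\mathbf C[\mathbf N\mathcal A]$-module. Let $\partial_i$ act on $\mathbf C[a]\otimes G$ by $\partial/\partial a_i+t^{v_i}$. The operators equal to $u(c)+\sum u(v_i)a_it^{v_i}$ on $\mathbf C[a]\otimes G_c$ commute and are $\mathcal D$-linear. The zeroth homology of their Koszul complex is the GKZ module for $G=t^{v_0}\mathbf C[\mathbf N\mathcal A]$, and the module of (2.1) for $G=\mathbf C[\Lambda^\circ]$.

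The quotient of these two modules $G$ is finitely generated and torsion. So it has a finite filtration with quotients $t^c\mathbf C[\mathbf N(\mathcal A\cap\Gamma)]$, where $c\in\Lambda^\circ$ and $\Gamma$ is a proper face of $C$. Choose $u$ vanishing on $\Gamma$ and positive on $\Lambda^\circ$. Its operator is the nonzero scalar $u(c)$, so the Koszul complex of each such quotient is exact. □

## 3. Period Integrals

Let $f_a=\sum a_iX^{\mu_i}$, with zero locus $H_a$ in $T_M=\mathrm{Hom}(N,\mathbf C^\times)$. For $\alpha\in H_n(T_M-H_a)$ put
$$\Pi_\alpha=\int_\alpha\frac1{f_a}\prod\frac{dX_i}{X_i},\qquad\bar\Pi_\alpha=a_0\Pi_\alpha .$$
If $\alpha_0$ is the compact torus and $|a_0|>\sum_{i>0}|a_i|$, we have the absolutely convergent series
$$\bar\Pi_{\alpha_0}=(2\pi i)^n\sum_{l\in L,\ l_1,\dots,l_p\ge0}(-1)^{l_0}\frac{(-l_0)!}{l_1!\cdots l_p!}\,a^l.\tag{3.1}$$
Recall that $a$ is *nondegenerate* if no face polynomial of $f_a$ has a singular zero in the torus.

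**Proposition 3.1.** *Let $\Phi$ be a $\Lambda^\circ$-solution near a nondegenerate $a\in(\mathbf C^\times)^{\mathcal A}$. Then $\Phi_{v_0}$ is a period integral iff $\Phi$ extends to a $\Lambda$-solution.*

Proof: For $c=k\times\mu\in\Lambda-0$ consider the form $(-1)^{k-1}(k-1)!\,X^\mu f_a^{-k}\prod dX_i/X_i$. By Batyrev's theorem [1, §7], $H^n(T_M-H_a)$ is generated by these forms, and the relations are the second set of equations in (2.1). A solution of (2.1) is determined by its values at one point. Hence the $(\Lambda-0)$-solutions are exactly the integrals of these forms over cycles.

It remains to show that a $(\Lambda-0)$-solution can be changed outside $\Lambda^\circ$ so that it extends to $\Lambda$. By (2.1) the vector $\sum a_i\Phi_{v_i}v_i$ is constant. If it is zero, a primitive $\Phi_0$ of the closed form $\sum\Phi_{v_i}da_i$ gives the extension.

Each vertex $v_j$ of $\Delta$ gives a $(\Lambda-0)$-solution with $\Phi_{kv_j}=\partial_j^k\log a_j$ and all other components zero. It vanishes on $\Lambda^\circ$, and its constant vector is $v_j$. The vertices span $\bar N_{\mathbf C}$, so we can subtract a combination of these solutions to make the constant vector zero. □

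### 3.1. the maximal degeneracy problem

The monomials $a^l$ identify the open torus of $\mathbf P_F$ with $(\mathbf C^\times)^{\mathcal A}/(\mathbf C^\times\times T_M)$. We omit the sign $(-1)^{l_0}$ of [13], which only translates this torus.

For $q\in\mathbf P_F$, let $\mathrm{Sol}_q$ be the space of holomorphic germs $g$ at $q$ such that $g/a_0$ solves the GKZ system. Let $\mathrm{Per}_q\subset\mathrm{Sol}_q$ consist of those which extend a branch of some $\bar\Pi_\alpha$.

**Definition 3.2.** *A boundary point $q$ is a maximal degeneracy point [13] if $\dim\mathrm{Per}_q=1$. It is strict if moreover $\mathrm{Sol}_q=\mathrm{Per}_q$ and a generator of this space is nonzero at $q$.*

## 4. The Secondary Fan and Existence

In this section $v_0$ may lie on $\partial\Delta$.

### 4.1. boundary points and subdivisions

The following notation is kept for the rest of the paper. Let $q\in O_\sigma$, and choose a maximal cone $\tau\supset\sigma$ of $F$. Let $\omega^1,\dots,\omega^r\in\mathbf Z^{\mathcal A}$ lift the generators of $\tau$, the first $k$ generating $\sigma$. The dual basis $l^1,\dots,l^r$ of $L$ gives coordinates $x_j=a^{l^j}$. Choose $b\in(\mathbf C^\times)^{\mathcal A}$ with $x_j(q)=b^{l^j}$ for $j>k$.

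The cone $\tau$ lies in the secondary cone of a regular triangulation $T$. For $c\in C$, let $\lambda(c)\geq0$ be the unique vector supported on a simplex of $T$ with $\mathcal A\lambda(c)=c$. For $\omega\in\tau$ the function $\langle\omega,\lambda(c)\rangle$ is convex, and its value at $v_i$ is at most $\omega_i$. Hence
$$\varepsilon(m):=m-\lambda(\mathcal Am)\in\tau^\vee\qquad\text{for } m\in\mathbf R^{\mathcal A}_{\ge0},\tag{4.1}$$
with $\varepsilon(m)=0$ iff the support of $m$ is a simplex of $T$.

Put $\psi_j(c)=\langle\omega^j,\lambda(c)\rangle$. The domains of linearity of $\psi_1+\dots+\psi_k$ and their faces are the *cells* of a subdivision $S$ of $\Delta$. We call $v_i$ *marked* if $\psi_j(v_i)=\omega^j_i$ for all $j\le k$. For a cell $Q$, let $\mathcal A_Q$ be its set of marked points and put
$$f_Q=\sum_{v_i\in\mathcal A_Q}b_it^{v_i}.$$
We call $q$ *nondegenerate* if no $f_Q$ has a singular zero in the torus. The other points form the *discriminant*. Fixed points are nondegenerate.

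**Lemma 4.1.** *If $v_0$ is a vertex of $S$, then $\bar\Pi_{\alpha_0}$ is holomorphic along $O_\sigma$ and equals $(2\pi i)^n$ there.*

Proof: The point $v_0$ is also a vertex of $T$. So each exponent in (3.1) is $l=\varepsilon(0,l_1,\dots,l_p)\in\tau^\vee$, and (3.1) is a power series in $x$.

The class of $\omega^1+\dots+\omega^k$ has a real lift $\omega$ with $\omega_0=0$ and $\omega_i>0$ for $i>0$. For any $b$ and small $s>0$, the series converges absolutely at $a_i=b_is^{\omega_i}$. At this point $x_j=sb^{l^j}$ for $j\le k$ and $x_j=b^{l^j}$ for $j>k$. By Abel's lemma the series converges near $O_\sigma$. Its nonconstant terms have $\langle\omega,l\rangle>0$, so they vanish on $O_\sigma$. □

### 4.2. the existence theorem

We call $T$ a *star triangulation* if $v_0$ is a vertex of every maximal simplex.

**Theorem 4.2.** *If $T$ is a star triangulation, then $p_\tau$ is a strict maximal degeneracy point. This is the case whenever $\tau$ contains the class of $-e_0$. So strict maximal degeneracy points exist for every $\mathcal A$ and every $F$.*

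Proof: Suppose $-e_0\in\tau$. Then $-\lambda_0(c)$ is convex and is negative at $v_0$. So it cannot vanish on a maximal simplex, and $T$ is a star triangulation.

Now let $T$ be any star triangulation. By Lemma 4.1 it suffices to show that $g\in\mathrm{Sol}_{p_\tau}$ and $g(p_\tau)=0$ imply $g=0$. We argue with negative supports, as in [25]. Write $g/a_0=\sum c_ma^m$, where $\mathcal Am=-v_0$ and $c_{-e_0}=0$. With $[\ ]$ denoting falling factorials, the system gives
$$[m]_{l^+}\,c_m=[m-l]_{l^-}\,c_{m-l}\qquad(l\in L).\tag{4.2}$$
Suppose $g\neq0$. Take $\omega$ interior to $\tau$, and $m$ with $c_m\ne0$ and $\langle\omega,m\rangle$ minimal. Let $I=\{v_i: m_i<0\}$.

If $v_0\in I$, take $l=m+e_0$. Then $l^+=m^+$, so $[m]_{l^+}\ne0$, while $c_{m-l}=0$. This contradicts (4.2).

If $I$ is not a simplex of $T$, let $l\in L$ be a positive multiple of $\varepsilon(\sum_{v_i\in I}e_i)$. Then $l^+$ is supported in $I$, so $[m]_{l^+}\neq0$. Also $\langle\omega,l\rangle>0$, so $c_{m-l}=0$. This again contradicts (4.2).

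Thus $I$ is a simplex of $T$ not containing $v_0$. Since $T$ is a star triangulation, $I$ lies in a facet of $\Delta$ which misses $v_0$. If $u\geq0$ is an equation of this facet, then $-u(v_0)=\sum_{v_i\notin I}m_iu(v_i)\ge0$, a contradiction. □

## 5. Solutions at an Arbitrary Boundary Point

**Problem 5.1.** *Compute $\mathrm{Sol}_q$ and $\mathrm{Per}_q$ for every $q\in\mathbf P_F$.*

Let $R$ be the ring with basis $t^c$, where $c\in\Lambda$ and $\psi_1(c),\dots,\psi_k(c)\in\mathbf Z$. The product $t^ct^{c'}$ is $t^{c+c'}$ if $c,c'$ lie over a common cell of $S$, and is zero otherwise. Let $R^\circ$ be the ideal spanned by the $t^c$ with $c\in\Lambda^\circ$.

Let $PL(S)$ be the space of continuous functions on $C$ which are linear over each cell. Let $V_\sigma$ be the subspace spanned by $\bar M$ and $\psi_1,\dots,\psi_k$. For $\psi\in PL(S)$ put
$$D_\psi t^c=\psi(c)t^c+\sum_{v_i\ \mathrm{marked}}\psi(v_i)\,b_i\,t^{v_i}t^c,\qquad\text{and let}\qquad W_q=R^\circ\Big/\sum_{\psi\in V_\sigma}D_\psi R^\circ .$$
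Treating the $b_i$ as indeterminates, form the intersection
$$R^\circ[b^{\pm1}]\ \cap\ \sum_{u\in\bar M}D_uR[b^{\pm1}].\tag{5.1}$$
Evaluate its elements at the given $b$, and let $W'_q$ be the resulting subspace of $W_q$.

**Theorem 5.2.** *For every $q\in\mathbf P_F$ there are compatible isomorphisms*
$$\mathrm{Sol}_q\cong W_q^*,\qquad \mathrm{Per}_q\cong(W_q/W'_q)^*.$$
*If $g$ corresponds to $\varphi$, then $g(q)=b_0\varphi(t^{v_0})$ when $v_0$ is marked, and $g(q)=0$ otherwise.*

### 5.1. logarithmic lattices

Logarithmic extensions of the following kind appear in toric mirror symmetry [8][23]. We need them also on the discriminant, where they need not be coherent.

Put $\varepsilon_j(m)=\langle\omega^j,m-\lambda(\mathcal Am)\rangle$. By (4.1), the cone $\mathbf R^{\mathcal A}_{\geq0}+\tau^\vee$ consists of the $m$ with $\mathcal Am\in C$ and all $\varepsilon_j(m)\ge0$. Let $\mathcal E$ be the semigroup ring of its lattice points, with monomials $y^m$. We grade it by the height of $\mathcal Am$. Let $\mathcal E^\circ$ be the ideal where $\mathcal Am\in\Lambda^\circ$.

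We identify $x_j=y^{l^j}$. Then $\mathcal E$ and $\mathcal E^\circ$ are free over $\mathbf C[x]$, with bases $y^{\kappa(c)}$. Here $\kappa(c)$ is the lattice point over $c$ with all $\varepsilon_j\in[0,1)$.

The operators
$$\nabla_\omega y^m=\langle\omega,m\rangle y^m+\sum_i\omega_iy^{m+e_i}\qquad(\omega\in\mathbf R^{\mathcal A})$$
commute and preserve monomial ideals. For $u\in\bar M$ the operator $\nabla_u$ is $\mathbf C[x]$-linear, while $\nabla_j:=\nabla_{\omega^j}$ lifts $x_j\partial/\partial x_j$. Put
$$\mathcal M=\mathcal E\Big/\sum_u\nabla_u\mathcal E,\qquad \mathcal M^\circ=\mathcal E^\circ\Big/\sum_u\nabla_u\mathcal E^\circ .$$
A $\mathbf C[x]$-linear map from one of these to a ring of functions is *horizontal* if it turns each $\nabla_j$ into $x_j\partial/\partial x_j$. On the torus, the rule $y^m\mapsto a^m\Phi_{\mathcal Am}$ identifies $\Lambda$- and $\Lambda^\circ$-solutions with horizontal maps.

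In particular $\mathcal M^\circ[1/x]$ is the GKZ module restricted to a subtorus complementary to $\mathbf C^\times\times T_M$. It is regular holonomic and is generated by $y^{e_0}$.

The module $\mathcal E^\circ$ is finite over $\mathbf C[x][y^{e_0},\dots,y^{e_p}]$. By induction on the degree, $\mathcal M^\circ$ is therefore finitely generated over $\mathbf C[x]\langle\nabla_1,\dots,\nabla_r\rangle$.

Let $\mathcal I_j\subset\mathcal E$ be the ideal where $\varepsilon_j>0$. It is the radical of $x_j\mathcal E$. Put $\mathcal R=\mathcal E/(\mathcal I_1+\dots+\mathcal I_k)$, and let $\mathcal R^\circ$ be the image of $\mathcal E^\circ$. Under $y^m\mapsto b^mt^{\mathcal Am}$, the fibre of $\mathcal R$ at $q$ is $R$. The operators $\nabla_u$ and $\nabla_j$ $(j\le k)$ become $D_u$ and $D_{\psi_j}$.

For a maximal simplex $I$ of $T$, let $u_{jI}$ be the linear function equal to $\psi_j$ on $I$. Let $e$ be a common denominator of all $u_{jI}$. Put
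$$P'_j=\prod_I(\nabla_j-\nabla_{u_{jI}}),\qquad P''_j=\prod_I\ \prod_{0<s<1,\ es\in\mathbf Z}(\nabla_j-\nabla_{u_{jI}}-s).$$

**Lemma 5.3.** *We have $P'_j\mathcal E\subset\mathcal I_j$ and $P''_j\mathcal I_j\subset x_j\mathcal E$. The same holds after intersecting each of these ideals with $\mathcal E^\circ$.*

Proof: The vector $\eta=\omega^j-u_{jI}$ has nonnegative entries. So $\nabla_\eta-s$ maps the monomial ideal $\{\langle\eta,m\rangle\ge s\}$ into $\{\langle\eta,m\rangle>s\}$. By convexity, $\varepsilon_j(m)=\min_I\langle\omega^j-u_{jI},m\rangle$. All factors commute and preserve monomial ideals, and the lemma follows. □

In particular the residue $\nabla_j$ along $x_j=0$ satisfies a polynomial equation with roots in $[0,1)$.

A vector bundle with a flat logarithmic connection whose residues have eigenvalues in $[0,1)$ is a *canonical extension*. Canonical extension is an exact functor [10, II.5]. So a horizontal map between such bundles has constant rank, and its kernel, image and cokernel are again canonical extensions.

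**Proposition 5.4.** *The nondegenerate points of the chart $\mathbf C^r$ form a Zariski open set $U$. Over $U$, both $\mathcal M$ and $\mathcal M^\circ$ are canonical extensions.*

Proof: Let $f_u=\sum u(v_i)y^{e_i}$, the leading part of $\nabla_u$. The reduced fibre of $\mathrm{Proj}\,\mathcal E$ over $q$ is the union of the toric varieties of the cells of $S$. So $q$ is nondegenerate iff the $f_u$ have no common zero on this fibre. By properness $U$ is open, and $\mathcal E/(f_u)$ is finite over $U$.

The normal semigroup ring $\mathcal E$ is Cohen-Macaulay [12], of dimension $r+n+1$. The monomials of $\mathcal E^\circ$ are the lattice points of a translate of our cone, namely by a small rational multiple of $e_0-s\sum l^j$ with $s\gg0$. So $\mathcal E^\circ$ is a direct summand of the semigroup ring for a finer lattice, and it is Cohen-Macaulay too.

Hence over $U$ the $f_u$, for a basis of $\bar M$, have acyclic Koszul complexes on $\mathcal E$ and $\mathcal E^\circ$. The quotients are Cohen-Macaulay and finite over $U$, so they are locally free. They are the associated graded modules of $\mathcal M$ and $\mathcal M^\circ$. Lemma 5.3 gives the condition on the residues. □

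### 5.2. proof of the main theorem 5.2

We first find all horizontal maps $\Phi:\mathcal M^\circ\to\hat{\mathcal O}_q[1/x]$. Expand
$$\Phi=\sum_{\nu\in\mathbf Z^k}x_1^{\nu_1}\cdots x_k^{\nu_k}\,\Phi_\nu,$$
where $\Phi_\nu$ takes values in formal series on $O_\sigma$. Let $1_j$ be the $j$th basis vector of $\mathbf Z^k$. Horizontality means the following: each $\Phi_\nu$ is horizontal in the remaining variables, it factors through
$$\mathcal M_\nu=\mathcal M^\circ\Big/\sum_{j\le k}(\nabla_j-\nu_j)\mathcal M^\circ,$$
and $\Phi_\nu\circ x_j=\Phi_{\nu-1_j}$.

We claim that
$$x_j:\mathcal M_{\nu-1_j}\to\mathcal M_\nu\quad\text{is bijective if }\nu_j\neq0.\tag{5.2}$$
By Lemma 5.3, $P'_jP''_j$ kills $\mathcal E^\circ/x_j\mathcal E^\circ$. Modulo the $\nabla_u$ and $\nabla_j-\nu_j$, this operator is a nonzero constant. So the Koszul complex of all the $\nabla_u$ and $\nabla_i-\nu_i$ $(i\le k)$ on $\mathcal E^\circ/x_j\mathcal E^\circ$ is exact. Since $x_j$ is injective on $\mathcal E^\circ$, the long exact sequence gives (5.2).

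By finite generation, the poles of $\Phi$ have bounded order. Then (5.2) shows that $\Phi_\nu=0$ whenever some $\nu_j<0$. It also shows that $\Phi_\nu=\Phi_0\circ(x^\nu)^{-1}$ for $\nu\geq0$. So $\Phi$ has no poles, it is determined by $\Phi_0$, and $\Phi_0$ kills $x_j\mathcal M^\circ$ for $j\le k$.

Conversely, these formulas extend any such $\Phi_0$ to a horizontal $\Phi$. The only condition to check is $\Phi_\nu\circ x_j=0$ for $\nu\geq0$ with $\nu_j=0$. It holds because $x^\nu:\mathcal M_{-1_j}\to\mathcal M_{\nu-1_j}$ is bijective by (5.2).

By Taylor's formula on $O_\sigma$, giving $\Phi_0$ is the same as giving its value at $q$. This value is an arbitrary functional on
$$\mathcal M^\circ\Big/\Big(\mathfrak m_q\mathcal M^\circ+\sum_{j\le k}\nabla_j\mathcal M^\circ\Big).$$
The operator $P''_j$ has a nonzero constant term. So by Lemma 5.3, $\mathcal I_j\cap\mathcal E^\circ$ maps to zero in this quotient for $j\le k$. The quotient is therefore $W_q$.

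By Lemma 2.1, each $g\in\mathrm{Sol}_q$ gives a unique $\Phi$ with $\Phi(y^{e_0})=g$. Conversely, a formal $\Phi$ maps the regular holonomic module $\mathcal Dy^{e_0}\subset\mathcal M^\circ[1/x]$ into $\hat{\mathcal O}_q$. Formal power series solutions of a regular holonomic module converge [18]. So $\Phi(y^{e_0})\in\mathrm{Sol}_q$. This proves $\mathrm{Sol}_q\cong W_q^*$. The formula for $g(q)$ follows by taking the image of $y^{e_0}$ in $R$.

We turn to the periods. Let $\mathcal K$ be the kernel of $\mathcal M^\circ\to\mathcal M$. By Proposition 3.1, $g$ is a period iff $\Phi(\mathcal K)=0$. We may test this near a point of $O_\sigma\cap U$ close to $q$. Such points exist because $p_\tau\in U$.

Near such a point $\mathcal K$ is a canonical extension, so its residues have no positive integer eigenvalues. Hence $\Phi$ kills $\mathcal K$ iff $\Phi_0$ kills
$$\mathcal K|_{O_\sigma}=\ker(\mathcal M^\circ|_{O_\sigma}\to\mathcal M|_{O_\sigma}).$$
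Decompose both bundles into generalized eigenspaces of $\nabla_1,\dots,\nabla_k$. By Lemma 5.3, replacing $\mathcal E$ by $\mathcal R$ selects the summand of eigenvalue zero. The map $\Phi_0$ kills the other summands.

So $g$ is a period iff $\Phi_0$ kills $\mathcal R^\circ\cap\sum\nabla_u\mathcal R$. This module is stable under $\nabla_{k+1},\dots,\nabla_r$, so by Taylor's formula it suffices to test the values at $q$. After the flat base change to $\mathbf C[b^{\pm1}]$ the module becomes (5.1). Thus the condition is $\varphi(W'_q)=0$. □

### 5.3. the contribution of a cell

Let $Q$ be an interior cell of $S$, of dimension $d$. Let $R^\circ_Q$ be the span of the $t^c$ with $c\in\Lambda^\circ\cap\mathrm{cone}(Q)\cap\mathbf Z\mathcal A_Q$. The linear functions $u$ on $\mathrm{cone}(Q)$ act on it by the operators $D_u$ formed with $f_Q$. Put $W_Q=R^\circ_Q/\sum D_uR^\circ_Q$.

If a nonzero product $t^{v_i}t^c$ lies over $Q$, then so do both factors. So the projection $R^\circ\to R_Q^\circ$ turns $D_\psi$ into $D_{\psi|Q}$. Hence
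$$W_Q^*\subset W_q^*=\mathrm{Sol}_q .$$

Let $\mathbf P_Q$ be the normal projective toric variety of $Q$ for the lattice $\mathbf Z\mathcal A_Q$, with torus $T_Q$. Let $Z\subset\mathbf P_Q$ be the divisor of $f_Q$. Let $B$ be the union of the orbits of the faces of $Q$ lying in $\partial\Delta$.

**Proposition 5.5.**

*(i) If $Q$ is a minimal interior cell, then $W_Q\ne0$. Hence $\dim\mathrm{Sol}_q$ is at least the number of minimal interior cells of $S$.*

*(ii) Suppose that $v_0\in\mathcal A_Q$, and that each face of $Q$ not containing $v_0$ is a simplex in $\partial\Delta$ with only its vertices marked. Then the Koszul complex of the $D_u$ on $R^\circ_Q$ has no higher homology, and $\dim W_Q=(-1)^d\chi(T_Q-Z)$.*

Proof: We pass to a de Rham complex, as in [1][21]. Let $\mathcal I_B$ be the ideal sheaf of $B$. The operator $D_u$ of the height function is injective. The map sending $t^c$ of height $h$ to $(-1)^{h-1}(h-1)!\,t^c/f_Q^h$ identifies its cokernel with $H^0(\mathbf P_Q-Z,\mathcal I_B)$. The other $D_u$ become the invariant vector fields.

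Take a toric resolution $\pi:\mathbf P'\to\mathbf P_Q$, with toric boundary $\partial\mathbf P'$. Let $B',Z'$ be the reduced preimages of $B,Z$. In case (i), $\mathcal O(-B')$ is the canonical sheaf. In case (ii), $-B'$ is the round-down of a small negative multiple of $\pi^*\mathrm{div}(t^{v_0})$. In both cases toric vanishing [9, §9.3] gives $R\pi_*\mathcal O(-B')=\mathcal I_B$.

Since $\mathbf P_Q-Z$ is affine, the $i$th Koszul homology is
$$\mathbf H^{d-i}\big(\mathbf P'-Z',\ \Omega^\bullet(\log\partial\mathbf P')(-B')\big)=H^{d-i}(\mathbf P'-Z',\mathcal F).$$
Here $\mathcal F$ is obtained from the constant sheaf on $T_Q-Z$ by derived direct image away from $B'$, and extension by zero across $B'$.

(i) In this case $W_Q=H^d(\mathbf P'-Z',\ \partial\mathbf P'-Z')$. No orbit lies in $Z'$, so every closed toric stratum remains smooth, nonempty and connected after removing $Z'$. The weight zero part of $W_Q$ is therefore $\tilde H^{d-1}$ of the dual complex of $\partial\mathbf P'$, which is a $(d-1)$-sphere. So $W_Q\neq0$. Functionals from different minimal interior cells have disjoint supports, and the bound follows.

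(ii) Near $B'$, the divisor $Z'$ is smooth and transversal to the toric strata. So the derived direct image of $\mathcal F$ on $\mathbf P'$ has zero stalks along $B'$. Hence
$$H^*(\mathbf P'-Z',\mathcal F)=H_c^*(\mathbf P_Q-B,\ Rj_*\mathbf C),\qquad j:T_Q-Z\hookrightarrow\mathbf P_Q-B.$$
The variety $\mathbf P_Q-B=\{t^{v_0}\ne0\}$ is affine, and $Rj_*\mathbf C[d]$ is perverse. By Artin vanishing [2, §4.1] these groups are zero in degrees below $d$. Their Euler characteristic is $\chi(T_Q-Z)$. □

## 6. Nondegenerate Boundary Points

Let $\mathrm{Box}(T)$ be the set of $\gamma\in[0,1)^{\mathcal A}$ supported on a simplex of $T$ with $\mathcal A\gamma\in\bar N$. Let $\mathrm{Box}_\sigma$ be the subset where $\langle\omega^j,\gamma\rangle\in\mathbf Z$ for all $j\le k$.

Let $\mathbf C[T]_\gamma$ be the quotient of $\mathbf C[\delta_0,\dots,\delta_p]$ by the monomials $\delta^m$ for which the support of $m+\gamma$ is not a simplex of $T$. Let $\mathbf C[T]^\circ_\gamma$ be the ideal where this support is an interior simplex. A vector $\omega$ acts by multiplication by $\sum\omega_i\delta_i$. Put
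$$H_\gamma=\mathbf C[T]_\gamma/\bar M\mathbf C[T]_\gamma,\qquad H^\circ_\gamma=\mathbf C[T]^\circ_\gamma/\bar M\mathbf C[T]^\circ_\gamma,\qquad \bar H_\gamma=\mathrm{im}(H_\gamma^\circ\to H_\gamma).$$
These are finite dimensional graded spaces. The first two are the sectors of orbifold cohomology used in [4]. We write $\sigma H$ for $\sum_{j\le k}\omega^jH$.

**Theorem 6.1.** *If $q\in O_\sigma$ is nondegenerate, then*
$$\dim\mathrm{Sol}_q=\sum_{\gamma\in\mathrm{Box}_\sigma}\dim H^\circ_\gamma/\sigma H^\circ_\gamma,\qquad \dim\mathrm{Per}_q=\sum_{\gamma\in\mathrm{Box}_\sigma}\dim\bar H_\gamma/\sigma\bar H_\gamma .$$

Proof: Let $\bar{\mathcal M}$ be the image of $\mathcal M^\circ\to\mathcal M$ over $U$. By section 5.2, $\mathrm{Sol}_q$ and $\mathrm{Per}_q$ are dual to the coinvariants of $\nabla_1,\dots,\nabla_k$ on the fibres of $\mathcal M^\circ$ and $\bar{\mathcal M}$ at $q$.

On the connected variety $\overline{O_\sigma}\cap U$ both bundles are canonical extensions, and these residues are horizontal endomorphisms. So the coinvariants have constant rank, and we may compute them at $p_\tau$. This also shows that $\mathrm{Sol}$ and $\mathrm{Per}$ are local systems on $O_\sigma\cap U$.

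The fibre of $\mathcal E$ at $p_\tau$ has the basis $[c]=y^{\kappa(c)}$. The vector $\varepsilon=\kappa(c)-\lambda(c)\in L_{\mathbf Q}$ and the fractional part $\gamma\in\mathrm{Box}(T)$ of $\lambda(c)$ determine each other. Filter the fibre by $\sum_j\langle\omega^j,\varepsilon\rangle$. By (4.1), the associated graded module splits into one piece for each $\gamma$.

On this piece put $\delta_i=\nabla_{e_i}-\langle e_i,\varepsilon\rangle$. If the support of $\lambda(c)+e_i$ is a simplex of $T$, then
$$\delta_i[c]=\lambda_i(c)[c]+[c+v_i].$$
Otherwise $\delta_i[c]=0$. So the map $\delta^m\mapsto\delta^m[\mathcal A\gamma]$ is triangular and preserves supports. It identifies the piece with $\mathbf C[T]_\gamma$, and its part in $\mathcal E^\circ$ with $\mathbf C[T]^\circ_\gamma$.

Under this identification,
$$\nabla_u=\sum u(v_i)\delta_i,\qquad \nabla_j=\langle\omega^j,\varepsilon\rangle+\sum\omega^j_i\delta_i.$$
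The $\delta_i$ are nilpotent on the Koszul homology of the $\nabla_u$. So on this homology different pieces have different joint eigenvalues for $\nabla_1,\dots,\nabla_r$, and the filtration splits canonically.

Hence the fibres of $\mathcal M^\circ$ and $\bar{\mathcal M}$ at $p_\tau$ are $\bigoplus H^\circ_\gamma$ and $\bigoplus\bar H_\gamma$. The eigenvalues of $\nabla_1,\dots,\nabla_k$ all vanish exactly when $\gamma\in\mathrm{Box}_\sigma$. □

**Corollary 6.2.** *A nondegenerate boundary point $q\in O_\sigma$ has $\dim\mathrm{Sol}_q=1$ iff the following hold:*

*(a) $T$ has only one minimal interior simplex;*

*(b) no nonzero relation among the vertices of $T$ is orthogonal to $\sigma$;*

*(c) $\mathrm{Box}_\sigma=\{0\}$.*

*Such a point lies over the fixed point of $T$ in the secondary variety. It is a strict maximal degeneracy point iff $T$ is a star triangulation.*

Proof: Every $H^\circ_\gamma$ is nonzero, so (c) is necessary. The minimal generators of $H_0^\circ$ are the monomials of the minimal interior simplices, so (a) is necessary. Given (a), every maximal simplex contains the minimal interior one, and $H_0^\circ\cong H_0$. Then $H_0/\sigma H_0=\mathbf C$ iff $\sigma$ spans the degree one part of $H_0$. This is (b).

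Suppose $q$ does not lie over the fixed point. Then some maximal simplex $I$ of $T$ lies in a cell of $S$ with a further marked point $v_i$. If $v_i$ is a vertex of $T$, the relation on $I\cup\{v_i\}$ violates (b). If not, $\lambda(v_i)$ violates (c).

So $S=T$, with only the vertices marked. The last statement now follows from Lemma 4.1 and the formula for $g(q)$. □

**Corollary 6.3.** *At a fixed point, $\dim\mathrm{Sol}_{p_\tau}$ is the number of minimal interior simplices of $T$, and $\dim\mathrm{Per}_{p_\tau}$ is the minimal number of generators of the ideal $\bar H_0$.*

*Suppose each facet of $\Delta$ contains exactly $n$ points of $\mathcal A$. Then $\dim\mathrm{Per}_{p_\tau}$ is the number of minimal interior simplices with at most $(n+1)/2$ vertices.*

Proof: The first statements are the case $\sigma=\tau$ of Theorem 6.1. The count of solutions is closely related to Saito's formula [24].

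Now assume the condition on facets. Then $\mathbf C[T]_0/\mathbf C[T]^\circ_0$ is the Stanley-Reisner ring of $\partial\Delta$. A basis of $M$ is a regular sequence on it. The quotient is the cohomology of the toric variety of the face fan, and $\sum\delta_i$ is an ample class there.

By the long exact Koszul sequence, the kernel of $H_0^\circ\to\bar H_0$ in degree $i$ is a quotient of the kernel of this ample class on $H^{2i-2}$. By hard Lefschetz it is zero for $2i\le n+1$. It remains to show that $\bar H_0$ has no generators in higher degrees.

We argue as for local $h$-vectors [6][26]. The triangulation $T$ defines a projective morphism $Y_T\to Y_C$, where $Y_C$ is the affine toric variety of $C$. We have $H_0=H^*(Y_T)$. The ideal $\bar H_0$ is spanned by the classes of compact orbit closures, so it is the image of $H_c^*(Y_T)$.

Apply the decomposition theorem [2]. Since $Y_C$ contracts to its fixed point, an intersection complex with positive dimensional support has cohomology in negative degrees and compactly supported cohomology in positive degrees. It contributes nothing to the image. So $\bar H_0$ is the summand supported at the fixed point.

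By relative hard Lefschetz [2], a power of a relatively ample class maps degree $n+1-i$ of $\bar H_0$ onto degree $i$ whenever $2i>n+1$. □

## 7. The Uniqueness Conjecture

We return to the setting of [13]. Thus $\mathbf P_\Sigma$ is smooth and projective with $c_1$ nef, and $\mathcal A=\{v_0\}\cup(1\times\Sigma(1))$. We identify $1\times N$ with $N$. The fan defines a unimodular star triangulation $T^0$. Its secondary cone is the closed Kähler cone $\bar K$, with fixed point $p_K$.

Conjecture 6.5 of [13] says that the fixed points over $p_K$ are the only maximal degeneracy points. Its *strict form* is the weaker assertion that they are the only strict ones.

Suppose $\mathbf P_\Sigma$ is Fano. We consider two types of toric morphisms $\pi:\mathbf P_\Sigma\to Y$ onto a smooth projective toric variety.

**(a)** $\pi$ is the blow-up of pairwise disjoint invariant subvarieties of codimension two. The identity is allowed. Each centre is given by two rays $w,w'$, and $w+w'\in\Sigma(1)$.

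**(b)** $\pi$ is a *conic bundle*: there are $\pm\mu\in\Sigma(1)$, $Y$ is the toric divisor of $\mu$, and $\pi$ is induced by $N\to N/\mathbf Z\mu$.

In case (b), every $w\neq\pm\mu$ in $\Sigma(1)$ projects to the generator of a ray of $Y$. Over each ray there is either one vertex or a pair $w,w+\mu$ (compare [5]). Indeed, if $w$ and $\mu$ do not span a cone, their primitive relation has positive degree, so $w+\mu\in\Sigma(1)$. Three vertices are never collinear, so $w+\mu$ and $\mu$ do span a cone.

Let $\sigma\in F$ be a cone of full dimension in the face $\pi^*\mathrm{Nef}(Y)$ of $\bar K$. Define $q_\sigma\in O_\sigma$ as follows. In case (a) require, for each centre,
$$\frac{a_wa_{w'}}{a_0a_{w+w'}}=1.\tag{7.1}$$
In case (b) require, with the second equation imposed for each pair $w,w+\mu$,
$$\frac{a_\mu a_{-\mu}}{a_0^2}=\frac14,\qquad\frac{a_\mu a_w}{a_0a_{w+\mu}}=\frac12.\tag{7.2}$$
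These monomials are coordinates on $O_\sigma$. Their exponents are orthogonal to $\sigma$, their number is the difference of the Picard numbers, and each contains with exponent $\pm1$ a variable absent from the others. When $\pi$ is the identity, the $q_\sigma$ are the fixed points over $p_K$.

**Theorem 7.1.** *Let $F$ be any regular refinement of the secondary fan.*

*(i) If $\mathbf P_\Sigma$ is not Fano, there is a strict maximal degeneracy point which does not lie over $p_K$.*

*(ii) If $\mathbf P_\Sigma$ is Fano, the strict maximal degeneracy points of $\mathbf P_F$ are exactly the points $q_\sigma$ of type (a) and, when $n\geq3$, those of type (b).*

**Corollary 7.2.** *Conjecture 6.5 of [13] is false. Its strict form holds iff $\mathbf P_\Sigma$ is Fano, admits no morphism of type (a) other than the identity, and, when $n\ge3$, admits none of type (b).*

Proof of (i): The class of $-e_0$ is $c_1$, which lies on the boundary of $\bar K$. So it lies in a maximal cone of $F$ outside $\bar K$. Theorem 4.2 applies. □

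### 7.1. every strict point is on the list

Let $\mathbf P_\Sigma$ be Fano, let $q\in O_\sigma$ be strict, and let $\varphi$ span $W_q^*$.

By Proposition 5.5(i), $S$ has a unique minimal interior cell $Q_0$, and $\varphi\in W_{Q_0}^*$. Since the solution is nonzero at $q$, the point $v_0$ is marked and lies in the relative interior of $Q_0$. So all points of $\mathcal A$ are marked.

Every interior cell contains $Q_0$, and every other cell is a face of $\Delta$. In particular each interior cell $Q$ is a union of simplices of $T^0$, and Proposition 5.5(ii) applies to it. Since $\varphi\in W_Q^*\subset W_q^*$, we get
$$\dim W_Q=|\chi(T_Q-Z)|=1.\tag{7.3}$$

**Lemma 7.3.** *We have $V_\sigma=PL(S)$. That is, $\sigma$ has full dimension in the secondary cone of $S$.*

Proof: For each $v_i$ choose a maximal cell $Q\ni v_i$. The map $u\mapsto u(v_i)\varphi$ is a Koszul 1-cocycle with values in $(R^\circ_Q)^*$. By Proposition 5.5(ii) it is a coboundary. Pulling back to $R^\circ$, we get a functional $\varphi_i$ with
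$$\varphi_i\circ D_\psi=\psi(v_i)\varphi\qquad\text{for all }\psi\in PL(S).$$
Suppose $V_\sigma\neq PL(S)$. Choose numbers $s_i$ such that $\psi\mapsto\sum s_i\psi(v_i)$ vanishes on $V_\sigma$ but not on $PL(S)$. Then $\sum s_i\varphi_i$ lies in $W_q^*$. It is not a multiple of $\varphi$, because $\varphi\circ D_\psi=0$ for all $\psi\in PL(S)$. This is a contradiction. □

Fix a maximal cell $Q$, and consider the morphism
$$\xi=\frac1{f_Q}\sum_{v_i\in\mathcal A_Q} b_it^{v_i}\mu_i:\ \mathbf P_Q-Z\to N_{\mathbf C}.$$
Its generic fibre is the critical set of a generic master function on $T_Q-Z$. On a smooth very affine variety, the number of such critical points is the signed Euler characteristic [16]. So $\xi$ is birational by (7.3).

Let $\Gamma$ run over the facets of $\Delta$ contained in $Q$. Let $u_\Gamma\in M$ be equal to $1$ on $\Gamma$, and put $h_\Gamma=1-u_\Gamma$. The next lemma is a form of Huh's Horn uniformization [17]; see also [7].

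**Lemma 7.4.** *For $v_i\in\mathcal A_{Q_0}$ there are constants $c_i\neq0$ with*
$$\frac{t^{v_i}}{f_Q}=c_i\,\frac{\prod_\Gamma h_\Gamma(\xi)^{h_\Gamma(\mu_i)}}{G(\xi)}.\tag{7.4}$$
*Here $G$ is a product of factors $1-\ell$, with $\ell\in M_{\mathbf Q}$ nonnegative on $Q$. In particular $G=1$ on the span of $Q_0$.*

Proof: As a map to $\mathbf P^n$, $\xi$ is regular near $B$. It maps the divisor of $\Gamma$ isomorphically onto the hyperplane $h_\Gamma=0$. Resolve its indeterminacy by a normal modification which is an isomorphism near $B$.

The section $t^{v_i}$ vanishes only along $B$, to order $h_\Gamma(\mu_i)$ on the divisor of $\Gamma$. Push forward the divisor of $t^{v_i}/f_Q$ under the birational map $\xi$. This gives (7.4), where $G$ defines the affine part of the push-forward of the total transform of $Z$.

Let $E$ be a component of this total transform which contributes to $G$. Its generic point lies over $\mathbf P_Q-B$. So the linear function $\ell_E(w)=\mathrm{ord}_EX^w$ is nonnegative on $Q$, and $m_E=\mathrm{ord}_E(f_Q/t^{v_0})$ is positive. Take residues along $E$ in the identity
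$$d\log(f_Q/t^{v_0})=\sum_j\xi_j\,d\log X_j.$$
We get $m_E=\ell_E(\xi)$ on $E$. So the image of $E$ is the hyperplane $1-\ell_E/m_E=0$. □

We now distinguish three cases.

*Case $\dim Q_0\ge2$.* Restrict (7.4) to the curve of an edge of $Q_0$ with endpoint $v_i$. There $b_it^{v_i}/f_Q$ is a barycentric coordinate of $\xi$, so it has degree one. Hence any $h_\Gamma$ which is not constant on the edge takes the values $0$ and $1$ at its ends.

Choose $\Gamma$ through a vertex of $Q_0$. The edge graph of $Q_0$ is connected, so $h_\Gamma\le1$ at all vertices of $Q_0$, and it vanishes at one of them. This contradicts $h_\Gamma=1$ at the relative interior point $v_0$. So this case does not occur.

*Case $\dim Q_0=1$.* Here $Q_0=[-\mu,\mu]$. By (7.3), $f_{Q_0}$ has a double root. After rescaling we have $f_{Q_0}/t^{v_0}=(1+z)^2/z$, with $z=X^\mu$.

On the curve of $Q_0$ we have $\xi=s\mu$, where $s=(z-1)/(z+1)$. So (7.4) for $v_0$ reads
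$$1-s^2=\prod_\Gamma(1-u_\Gamma(\mu)s).$$
Thus each maximal cell contains exactly one facet of $\Delta$ through $\mu$. The cells of $S$ project to a complete fan in $N/\mathbf Z\mu$, which is refined by the fan of the divisor of $\mu$. The two fans are therefore equal, and $S$ comes from a morphism of type (b).

For a pair $w,w+\mu$, the cell over their ray has polynomial $(1+z)^2/z+y(z+c)$ with $c\ne0$. Projecting to $z$ shows that $|\chi(T_Q-Z)|$ for this cell is the number of elements of $\{-1,-c\}$. So $c=1$ by (7.3). This gives (7.2), and $q=q_\sigma$ by Lemma 7.3.

*Case $Q_0=\{v_0\}$.* The locus $\sum b_it^{v_i}\mu_i=0$ is closed in $\mathbf P_Q$ and misses $B$. It is complete and affine, hence finite. By Zariski's main theorem, $\xi$ is an open immersion near $\xi^{-1}(0)$. So $\xi^{-1}(0)$ consists of the fixed point of $v_0$ alone, and $\mathbf P_Q$ is smooth there. The edges of $Q$ at $v_0$ therefore end at a basis $w_1,\dots,w_n$ of $N$.

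On the curve of the $j$th edge, $\xi=sw_j$ and $b_0t^{v_0}/f_Q=1-s$. So (7.4) gives
$$\prod_\Gamma(1-u_\Gamma(w_j)s)=(1-s)\,G(sw_j).$$
The right side has only positive roots. Since $u_\Gamma(w_j)$ is an integer at most $1$, we get $u_\Gamma(w_j)\in\{0,1\}$.

Now $Q$ is cut out of the positive orthant by the inequalities $u_\Gamma\le1$. So its lattice points are sums of distinct $w_j$, and they are closed under taking subsums. All of them belong to $\mathcal A$.

Suppose that $w_1+w_2$ and $w_1+w_3$ both lie in $Q$.

- If $w_2+w_3\notin Q$, some $\Gamma$ contains $w_2$ and $w_3$. It then also contains $w_1+w_2$ and $w_1+w_3$.
- If $w_2+w_3\in Q$, each $u_\Gamma$ is nonzero on at most one of $w_1,w_2,w_3$. A facet $\Gamma$ through $w_1$ then contains $w_1+w_2$, $w_1+w_3$ and $w_1+w_2+w_3$.

Both are impossible, since $\Gamma$ is a simplex. So the points of $\mathcal A_Q$ other than $0$ and the $w_j$ are sums $w_i+w_j$ over disjoint pairs. After rescaling,
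$$f_Q/t^{v_0}=1+\sum_jX_j+\sum_{\text{pairs}}c_{ij}X_iX_j.$$

For any nonempty set of these pairs, put $X_i=X_j=-1/c_{ij}$ on those pairs, and set the other coordinates to zero. All logarithmic derivatives of this polynomial vanish at that point. Since the point is not in $\xi^{-1}(0)$, the value $1-\sum1/c_{ij}$ must be zero.

So each maximal cell has at most one pair, and its coefficient is $c_{ij}=1$. Thus $S$ comes from a morphism of type (a), and (7.1) holds. Again $q=q_\sigma$ by Lemma 7.3.

### 7.2. the points on the list

Let $q=q_\sigma$. The interior cells of $S$ correspond to the cones of the fan of $Y$. The minimal one is $Q_0=\{v_0\}$ in case (a), and $Q_0=[-\mu,\mu]$ in case (b). All points are marked.

For a ray $\rho$ of $Y$, let $\psi_\rho$ be the pull-back of the piecewise linear function equal to $1$ on the generator of $\rho$ and $0$ on the other rays. Then $V_\sigma=PL(S)$ is spanned by $\bar M$ and the $\psi_\rho$.

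**Lemma 7.5.** *We have $\dim\mathrm{Sol}_q=1$, and a generator is nonzero at $q$.*

Proof: The polynomial of an interior cell $Q$ has the form $f'+\sum g_\rho y_\rho$. Here $f'$ is $1$, $(1+X_1)(1+X_2)$ or $(1+z)^2/z$. The $y_\rho$ are further variables, and $g_\rho$ vanishes only where $f'$ does.

Project $T_Q-Z$ to the torus of the variables of $f'$. Where $f'\ne0$, the fibre is the complement of a general hyperplane in a torus, with $\chi=\pm1$. Where $f'=0$, the fibre is invariant under scaling, so $\chi=0$. Hence $|\chi(T_Q-Z)|=1$.

By Proposition 5.5(ii), $R^\circ_Q$ has no higher Koszul homology, and the surjection $W_Q\to W_{Q_0}$ is an isomorphism of lines.

The fan of $Y$ triangulates a sphere. Links in it are spheres, so there is an exact sequence
$$0\to R^\circ\to\bigoplus_{\mathrm{codim}\,Q=0}R^\circ_Q\to\bigoplus_{\mathrm{codim}\,Q=1}R^\circ_Q\to\cdots\to R^\circ_{Q_0}\to0,$$
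where $Q$ runs over interior cells. Take Koszul homology with respect to $PL(S)$. The functions vanishing on $Q$ act by zero on $R_Q^\circ$. They have as a basis the $\psi_\rho$ with $\rho$ outside the cone of $Q$. So the $j$th homology of $R^\circ_Q$ is $W_{Q_0}$ tensored with the $j$th exterior power of their span.

The $j$th row of the resulting spectral sequence is a direct sum over sets $J$ of $j$ rays. The summand of $J$ is the augmented chain complex of the subcomplex induced on the rays outside $J$. Only its homology in codimension $j$ can contribute to $W_q$.

By Alexander duality, this homology is $\tilde H^{j-1}$ of the subcomplex induced on $J$. That subcomplex has $j$ vertices, so the group is zero unless $J$ is empty. Hence $W_q=W_{Q_0}$.

In case (a), $t^{v_0}$ spans $W_{Q_0}$. In case (b), $W_{Q_0}=H^1(\mathbf P^1-\{-1\},\{0,\infty\})$. There $t^{v_0}$ is the class of $dz/(1+z)^2$, whose integral from $0$ to $\infty$ is $1$. □

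It remains to decide whether the generator is a period. In case (a) it is $\bar\Pi_{\alpha_0}$, by Lemma 4.1.

In case (b), apply Theorem 6.1 with $T=T^0$ at a nondegenerate $q'\in O_\sigma$ near $q$. Put $H=H^*(\mathbf P_\Sigma)$. Then $\mathrm{Box}(T^0)=\{0\}$, $H^\circ_0\cong H$ and $\bar H_0\cong H/\mathrm{Ann}(c_1)$.

In $H/\sigma H$ we have $\delta_w=0$ if $w$ is alone over its ray, and $\delta_{w+\mu}=-\delta_w$ for a pair. So this ring is generated by $\delta_\mu$, $\delta_{-\mu}$ and one $\delta_w$ for each pair.

The product of two distinct generators is zero. Indeed, none of $\{\mu,-\mu\}$, $\{\mu,w\}$, $\{-\mu,w+\mu\}$ spans a cone. The sets $\{w,w'+\mu\}$ and $\{w+\mu,w'\}$ have the same sum, so they do not both span cones. The linear relation $\delta_\mu-\delta_{-\mu}-\sum\delta_w=0$ then shows that the squares of the generators vanish too. So $\sigma H$ contains $H^{2i}$ for all $i\geq2$.

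If $n\ge3$, hard Lefschetz shows that $c_1$ is injective on $H^0$ and $H^2$. Hence $\mathrm{Ann}(c_1)\subset\sigma H$ and $\mathrm{Per}_{q'}=\mathrm{Sol}_{q'}$. So the generator is a period, and $q$ is strict.

If $n=2$, the fibre class has nonzero product with $c_1$, so $\dim\mathrm{Per}_{q'}=1$. This line is spanned by a continuation of $\bar\Pi_{\alpha_0}$ along $O_\sigma\cap U$. By (3.1), its restriction to $O_\sigma$ is a multiple of $(1-4a_\mu a_{-\mu}/a_0^2)^{-1/2}$, which is unbounded at $q$. So $\mathrm{Per}_q=0$.

If $n=1$, the point of type (b) is not on the boundary. This completes the proof of Theorem 7.1. □

### 7.3. mirror symmetry

For $\mathbf P^n$ there are two boundary points. At the second one $T$ is a single simplex, so Corollary 6.3 gives one holomorphic solution and no holomorphic period. The conjecture thus holds for the mirror quintic.

The toric resolution of $\mathbf P(1,1,2,2,2)$ is not Fano. The star triangulation of the unresolved fan gives a second strict maximal degeneracy point, so the conjecture fails for the mirror of the two-parameter octic.

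For $\mathbf P^2$ blown up at a point, let $z$ be the coordinate (7.1) on $O_\sigma$. The two holomorphic solutions at a general point of this orbit restrict to $1$ and $\log(z/(1-z))$. Only the first extends across $z=1$. This is a strict maximal degeneracy point on the discriminant, and it is not fixed by the torus.

Finally take $\mathbf P^a\times\mathbf P^b$ with $2\le a<b$. The strict form of the conjecture holds by Corollary 7.2. The vertices of $\Delta$ form a circuit, and one of its two triangulations has the $a+1$ rays of the first factor as its only minimal interior simplex. Since $a+1\le(n+1)/2$, Corollary 6.3 shows that the fixed points over this triangulation are maximal degeneracy points. The holomorphic period vanishes at them. So the original conjecture can fail even when its strict form holds.
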